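\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\sR}{\mathsf R}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Err}{\operatorname{Err}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cond}[thm]{Condition}
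\numberwithin{equation}{section}

\title[Open waveguide networks]{Stationary completeness for Maxwell's equations in open waveguide networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the time-harmonic Maxwell system in $\R^3$ for a lossless junction of finitely many semi-infinite dielectric waveguides in a homogeneous background. The coefficients may be discontinuous and anisotropic, and guided modes may be backward waves. Outside a closed countable set of frequencies we prove the limiting absorption principle, and we show that every solution in the Agmon--H\"ormander space is asymptotically a sum of guided modes and of spherical waves with square integrable patterns. The incoming amplitudes can be prescribed freely and determine the solution, and the scattering matrix is unitary. The proof adapts Skibsted's fixed-energy method for the quantum three-body problem.
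\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

A junction of optical waveguides is described in practice by a scattering matrix. This takes for granted that far from the junction the field consists of guided modes and spherical waves, that the incoming ones determine the field, and that no energy escapes in any other way. For scalar models such statements can be drawn from three-body quantum scattering theory. For Maxwell's equations they have, to our knowledge, remained open. We prove them for networks in a homogeneous background, at every frequency outside a closed countable set.

We first state the results for step-index guides. The proofs are given for the larger class of media in Condition \ref{cond}.

\subsection{Step-index model, results}\label{subsec:model}

For $u=(E,H)\in\C^6$ and $\xi\in\R^3$ let $\Sigma(\xi)u=(-\xi\times H,\xi\times E)$. The matrix $\Sigma(\xi)$ is real and symmetric, with double eigenvalues $|\xi|$, $0$ and $-|\xi|$. With $p=-i\nabla$ and $D=\Sigma(p)$, Maxwell's equations at the frequency $\omega>0$ read
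\[
 Pu=f,\qquad P=D-\omega W,\qquad W=\operatorname{diag}(\epsilon,\mu).
\]
The generator $M=W^{-1}D$ of the time evolution is self-adjoint for the inner product $\ip{\cdot,W\cdot}$ on $L^2(\R^3;\C^6)$. We put $\sR(z)=(D-zW)^{-1}$ for non-real $z$.

The guides point in distinct directions $e_1,\dots,e_J\in\Sp$. Write $x=y_j+s_je_j$ with $y_j\perp e_j$. The $j$'th guide has a profile $W_j(y_j)$ which equals $I$ for large $|y_j|$, and we assume that
\begin{equation}\label{eq:W}
 W=I+\sum_j 1_{\{s_j>0\}}(W_j-I)\quad\text{outside a compact set.}
\end{equation}
In the step-index model $\epsilon$ and $\mu$ are positive scalars, and each profile is constant on finitely many regions bounded by piecewise smooth curves.

A \emph{mode} of the $j$'th guide with \emph{wavenumber} $\beta\in\R$ is a function $k\in L^2(e_j^\perp;\C^6)$ with $(D-\omega W_j)(e^{i\beta s_j}k)=0$. These functions form a space $K_j(\beta)$. The \emph{flux form} is
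\[
 [k,k']=\ip{k,\Sigma(e_j)k'}_{L^2(e_j^\perp)},
\]
and $[k,k]$ is a fixed multiple of the Poynting flux through a cross-section.

\begin{defn}
A frequency $\omega>0$ is \emph{regular} if the flux form is definite on every non-zero $K_j(\beta)$, and has the sign of $\beta$ there in case $|\beta|=\omega$. The other frequencies are \emph{thresholds}, and they form the set $\cT$.
\end{defn}

For regular $\omega$ we call $K_j(\beta)$ \emph{outgoing} or \emph{incoming} according as the flux form is positive or negative. For $|\beta|>\omega$ this sign need not be that of $\beta$. The outgoing and incoming amplitude spaces are
\[
 \cG^\pm=\bigl\{g\in L^2(\Sp;\C^6)\mid \Sigma(\hat x)g(\hat x)=\pm g(\hat x)\bigr\}\oplus\bigoplus K_j(\beta).
\]
Here the sum runs over the outgoing, respectively incoming, mode spaces, normed by $|[k,k]|^{1/2}$. With $r=|x|$ and $\hat x=x/r$, an amplitude $\alpha=(g,(k_{j\beta}))\in\cG^\pm$ defines the wave
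\begin{equation}\label{eq:U}
 U^\pm\alpha=r^{-1}e^{\pm i\omega r}g(\hat x)+\sum 1_{\{s_j>0\}}\,e^{i\beta s_j}k_{j\beta}(y_j).
\end{equation}

We measure fields by the Agmon--H\"ormander norm and seminorm \cite{AH},
\[
 \|u\|_{\cB^*}^2=\sup_{R\ge1}\frac1R\int_{|x|<R}|u|^2,\qquad
 \tn{u}^2=\limsup_{R\to\infty}\frac1R\int_{|x|<R}|u|^2 .
\]
The predual $\cB$ of $\cB^*$ is normed by $\sum_{n\ge0}2^{n/2}\|f\|_{L^2(2^n\le\ip{x}<2^{n+1})}$. Let $\cB_0^*=\{u\in\cB^*\mid\tn u=0\}$, and write $u\simeq u'$ if $u-u'\in\cB_0^*$. The series \eqref{eq:U} converges in $\cB^*/\cB_0^*$, see Subsection \ref{subsec:waves}.

\begin{defn}
A regular frequency is \emph{stationary complete} if for every $u\in\cB^*$ with $Pu\in\cB$ there are $\alpha^\pm=\alpha^\pm(u)\in\cG^\pm$ such that
\begin{equation}\label{eq:exp}
 u\simeq U^+\alpha^++U^-\alpha^- .
\end{equation}
\end{defn}

Let $\cE$ be the set of regular frequencies that are not eigenvalues of $M$.

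\begin{thm}\label{thm:intro}
The set $\cE$ is open, and $(0,\infty)\setminus\cE$ is countable. The following holds for every $\omega\in\cE$.
\begin{enumerate}[1)]
\item The frequency $\omega$ is stationary complete. The amplitudes are unique, and
\begin{equation}\label{eq:balance}
 \|\alpha^+(u)\|^2-\|\alpha^-(u)\|^2=2\Im\ip{Pu,u}.
\end{equation}
\item For all $f\in\cB$ and $\alpha\in\cG^-$ there is exactly one $u\in\cB^*$ with $Pu=f$ and $\alpha^-(u)=\alpha$. The same is true with $+$ in place of $-$.
\item The operators $\sR(z)\colon\cB\to\cB^*$ are uniformly bounded for non-real $z$ near $\omega$. For $f\in\cB$ the vector $\sR(z)f$ converges in $L^2_\loc$ as $z\to\omega$ with $\pm\Im z>0$. The limit $\sR(\omega\pm i0)f$ is the solution with $\alpha^\mp=0$.
\end{enumerate}
\end{thm}

So the radiation condition for the network is $\alpha^-(u)=0$. We list three direct consequences.
\begin{enumerate}[I)]
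\item At every $\omega\in\cE$ the rule $S(\omega)\alpha^-(u)=\alpha^+(u)$, for $u\in\cB^*$ with $Pu=0$, defines a unitary scattering matrix $S(\omega)\colon\cG^-\to\cG^+$.
\item The on-shell Parseval formula
\[
 2\Im\ip{f,\sR(\omega+i0)f}=\|\alpha^+(\sR(\omega+i0)f)\|^2,\qquad f\in\cB,
\]
holds at every $\omega\in\cE$. Thus all the power supplied by a source is carried off by the guided modes and the spherical wave.
\item The operator $M$ has no singular continuous spectrum in $(0,\infty)$.
\end{enumerate}

\subsection{Extensions, earlier work and method}\label{subsec:lit}

Theorem \ref{thm:intro} remains true for measurable anisotropic $W$, provided the profiles have a unique continuation property. Nothing but boundedness and positivity is required of $W$ in the junction region. A bundle of parallel guides counts as one guide.

The closest earlier work that we know of is that of Epstein and Mazzeo \cite{EM}. They obtain radiation conditions for open waveguide networks governed by the scalar Helmholtz equation, using the three-body theories of Isozaki \cite{Is} and Vasy \cite{Va}. Scalar problems in two dimensions with a single axis are treated in \cite{CM,BGH}. For Maxwell's equations, the modes of a straight fibre are analysed in \cite{BB}, perturbed stratified media in \cite{Wd}, and Nosich \cite{No} proposed a radiation condition for an obstacle in one straight guide.

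The scalar theory does not carry over directly. A straight Maxwell guide is not the sum of a transversal and an axial operator: at fixed frequency the wavenumber multiplies the indefinite matrix $\Sigma(e_j)$. Phase and group velocities can then have opposite signs, see for example \cite{IJ}, and in that case the generator of dilations has no positive commutator. Moreover $P$ is not elliptic.

Our strategy is taken from Skibsted \cite{Sk2}, who proved stationary completeness, a notion from \cite{Sk1}, at all non-threshold energies of the long-range three-body problem. We borrow three things. One works at a fixed energy and computes modulo $\cB_0^*$. The channels are decoupled by `$Q$-bounds' coming from the convex functions of Yafaev \cite{Ya}. Finally, the threshold of a subsystem is handled by shrinking a spectral cut-off, with no low-energy expansion.

Here the guides play the role of collision planes, and the subsystem threshold is the light line $|\beta|=\omega$. The last step rests in \cite{Sk2} on the Borel calculus of a sub-Hamiltonian, which we do not have. We replace it by a weak limit argument, Lemma \ref{lem:borel}. To deal with backward waves we let the multiplier follow the sign of the group velocity along each guide, a device familiar from the Mourre theory of fibered operators \cite{GN}. Multiplier proofs of $\cB$--$\cB^*$ bounds for the Helmholtz equation are given in \cite{PV}.

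We do not treat guides lying on a substrate, and we say nothing about threshold frequencies. Nor do we exclude embedded eigenvalues; we show only that they are discrete away from $\cT$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Assumptions and notation}

\begin{cond}\label{cond}
The functions $W,W_1,\dots,W_J$ are measurable, take Hermitian $6\times6$ values and lie between two positive constants. Each $W_j$ depends only on $y_j$ and equals $I$ for large $|y_j|$, and \eqref{eq:W} holds. For each $\omega>0$, a compactly supported mode of any of the guides is zero.
\end{cond}

The last requirement holds for step-index guides. Indeed, a solution is analytic in each region, and if it vanishes on one side of a smooth piece of interface, then across that piece it solves the constant coefficient system of the other side. See \cite{BCT} for piecewise Lipschitz tensors. We impose Condition \ref{cond} from now on.

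Inner products are antilinear in the first entry, and $\|u\|_t=\|\ip x^tu\|$ is the norm of $L^2_t$. Recall that $L^2_t\subset\cB\subset L^2_{1/2}$ and $L^2_{-1/2}\subset\cB_0^*\subset\cB^*\subset L^2_{-t}$ for $t>1/2$. Put $P_0=D-\omega$ and $P_j=D-\omega W_j$. When an axis $e$ is fixed we write $x=y+se$ and $\xi=\eta+\beta e$, with momenta $p_y$ and $p_s$.

For a parameter $R\ge1$ let
\[
 \tau=\frac{\ip x}{R+\ip x},\qquad \varrho=\frac{\sqrt R}{R+\ip x},\qquad
 \Err(u)=\|\tau^{1/2}u\|_{-1}^2+\|\tau^{1/2}Pu\|^2 .
\]
Then $\varrho^2\le\tau/\ip x$. The quantities $\sup_R\|\varrho u\|$ and $\limsup_{R\to\infty}\|\varrho u\|$ are comparable to $\|u\|_{\cB^*}$ and $\tn u$, respectively. \emph{All constants below are independent of $R$.}

If $\ell$ is a product of powers of $\ip x$, $\tau$ and $\varrho$, let $S(\ell)$ be the class of scalar or matrix symbols with $|\partial_x^\sigma\partial_\xi^{\sigma'}c|\le C_{\sigma\sigma'}\,\ell\ip x^{-|\sigma|}$, and let $\Op(c)=c(x,p)$. This is the calculus of the metric $\ip x^{-2}dx^2+d\xi^2$ \cite[Chapter XVIII]{Ho}. We use the following standard facts.
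\begin{itemize}
\item Operators with symbols in $S(1)$ are bounded on $L^2_t$, $\cB$, $\cB^*$ and $\cB_0^*$.
\item Products and adjoints are computed on symbols, up to errors with an extra factor $\ip x^{-1}$.
\item If $0\le c\in S(\ell)$, then $\Re\Op(c)\ge-C\ell\ip x^{-1}$ (sharp G\aa rding inequality).
\item Between sets whose mutual distance grows like $|x|$, an operator $\Op(c)$ gains any power of $\ip x^{-1}$.
\end{itemize}
For scalar $a$ we have the exact formula $i[D,\Op(a)]=\Op(\Sigma(\nabla_xa))$. A symbol is called \emph{free} if it vanishes when $|x|$ is large and $\hat x$ is close to one of the $e_j$.

Let $\Pi(\xi)$ be the eigenprojection of $\Sigma(\xi)$ for the eigenvalue $|\xi|$. Differentiating the eigenvalue equation gives
\begin{equation}\label{eq:FH}
 \Pi(\xi)\Sigma(n)\Pi(\xi)=\frac{n\cdot\xi}{|\xi|}\,\Pi(\xi),\qquad n\in\R^3 .
\end{equation}
The next two lemmas are proved in Appendix \ref{app:A}. The first is a form of Weber's compactness theorem \cite{Wb}.

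\begin{lemma}\label{lem:compact}
If $u_n\to0$ weakly in $L^2_\loc$ and $Pu_n\to0$ in $L^2_\loc$, then $u_n\to0$ in $L^2_\loc$. The same holds for $P_j$.
\end{lemma}

\begin{lemma}\label{lem:shell}
Let $c\in S(\tau\ip x^{-1})$ be free and Hermitian, and suppose that $\Pi c\,\Pi\ge0$ for $|\xi|=\omega$ and large $|x|$. Then
\[
 \Re\ip{u,\Op(c)u}\ge-C\Err(u)\quad\text{whenever }u,Du\in L^2,
\]
locally uniformly in $\omega$.
\end{lemma}

\subsection{Guided modes}

The fibres of $P_j$ are $P_j(\beta)=\Sigma(p_y)+\beta\Sigma(e_j)-\omega W_j$, acting in $L^2(e_j^\perp;\C^6)$, and $K_j(\beta)=\ker P_j(\beta)$. Let $P_0(\beta)$ be the same operator with $W_j$ replaced by $I$. Modes with different wavenumbers are orthogonal for the flux form.

Since $D^3=-\Delta D$, a mode solves $(\Delta_y+\omega^2-\beta^2)k=0$ outside a disc. If $|\beta|<\omega$, then $k=0$ by Rellich's uniqueness theorem and Condition \ref{cond}. If $|\beta|\ge\omega$, separation of variables shows that $k=O(|y|^{-2})$.

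\begin{lemma}\label{lem:weyl}
Let $\beta_n\to\beta$, $\|v_n\|=1$, $P_j(\beta_n)v_n\to0$, and let $v_n\to k$ weakly. Then $k\in K_j(\beta)$, $v_n\to k$ in $L^2_\loc$, and
\[
 [v_n,v_n]\to[k,k]+\frac\beta\omega\,(1-\|k\|^2).
\]
If $|\beta|>\omega$, then $v_n\to k$ in $L^2$.
\end{lemma}

\begin{proof}
Clearly $P_j(\beta)k=0$. Lemma \ref{lem:compact}, applied to $e^{i\beta s}v_n'$ with $v_n'=v_n-k$, shows that $v_n'\to0$ locally. Hence $P_0(\beta)v_n'\to0$. For $|\beta|>\omega$ the operator $P_0(\beta)$ is invertible. In general the Fourier transform of $v_n'$ concentrates at $|\xi|=\omega$ and in the range of $\Pi$, so \eqref{eq:FH} gives $[v_n',v_n']=\beta\omega^{-1}\|v_n'\|^2+o(1)$.
\end{proof}

\begin{proposition}\label{prop:modes}
Let $\omega_0$ be regular, and fix $j$.
\begin{enumerate}[a)]
\item At $\omega=\omega_0$ the wavenumbers form a bounded set which can accumulate only at $\pm\omega$. The inverse $P_j(\beta)^{-1}$ is uniformly bounded on every closed subset of $\R\setminus[-\omega,\omega]$ that contains no wavenumber.
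\item There is a real $G_j\in C_c^\infty(\R)$, with $G_j(\beta)=\beta$ near $[-\omega_0,\omega_0]$, such that for each $\eps>0$ there are positive constants with
\begin{equation}\label{eq:F}
 G_j(\beta)[v,v]\ge c_\eps\|v\|^2-C_\eps\|P_j(\beta)v\|^2\quad\text{for }|\beta|\ge\eps .
\end{equation}
\item For each $\omega'<\omega_0$,
\begin{equation}\label{eq:T}
 \|v\|\le C\|\ip yP_j(\beta)v\|\quad\text{for }|\beta|\le\omega',\ v\in L^2 .
\end{equation}
\end{enumerate}
For fixed $\eps$ and $\omega'$ the last two bounds hold uniformly for $\omega$ near $\omega_0$.
\end{proposition}

\begin{proof}
a) Let $D_\beta=\Sigma(p_y)+\beta\Sigma(e_j)$. Then $\|D_\beta v\|\ge|\beta|\operatorname{dist}(v,\ker D_\beta)$, so the non-zero spectrum of $W_j^{-1}D_\beta$ lies in $\{|\lambda|\ge c|\beta|\}$. This settles large $|\beta|$. The bound on compact sets follows from Lemma \ref{lem:weyl}. If distinct wavenumbers converged to some $\beta$ with $|\beta|>\omega$, a subsequence of normalized modes would converge to a mode $k\ne0$. Orthogonality would give $[k,k]=0$, which is excluded.

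b) Suppose that $0<|\beta_0|\le\omega$, or that $\beta_0$ is a wavenumber. Let $\pm$ be the sign of $\beta_0$ in the first case and the sign of the flux form in the second. The two agree when both apply. Then
\begin{equation}\label{eq:Floc}
 \pm[v,v]\ge c\|v\|^2-C\|P_j(\beta)v\|^2\quad\text{for $\beta$ near }\beta_0 .
\end{equation}
For otherwise there is a sequence as in Lemma \ref{lem:weyl} with $\pm\lim[v_n,v_n]\le0$, whereas the lemma makes this limit positive.

By \eqref{eq:Floc}, modes with $\beta$ near $\pm\omega$ have flux of the sign of $\beta$. Only finitely many other wavenumbers remain. We can therefore choose $G_j$ so that $G_j(\beta)[k,k]>0$ for all non-zero modes. Now \eqref{eq:F} follows from a), \eqref{eq:Floc} and compactness. It survives small changes of $\omega$, with $c_\eps$ halved.

c) Let $h=P_0(\beta)v$ with $\ip yh\in L^2$, so that $\hat h\in H^1$. The only singular part of $\hat v=(\Sigma(\xi)-\omega)^{-1}\hat h$ is $(|\xi|-\omega)^{-1}\Pi\hat h$. As $\hat v\in L^2$, the function $\Pi\hat h$ vanishes on the circle $|\eta|^2=\omega^2-\beta^2$. Hardy's inequality in $|\eta|$ gives $\|v\|\le C\|\ip yP_0(\beta)v\|$. Hence
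\[
 \|v\|\le C\|\ip yP_j(\beta)v\|+C\|(W_j-I)v\| .
\]
There are no modes with $|\beta|\le\omega'$. So by Lemma \ref{lem:weyl} the last term is at most $\frac12\|v\|+C\|P_j(\beta)v\|$, uniformly for $\omega$ near $\omega_0$.
\end{proof}

By \eqref{eq:F} all frequencies near $\omega_0$ are regular. Thus $\cT$ is closed in $(0,\infty)$. We show in Appendix \ref{app:B} that it is countable.

\subsection{Asymptotic waves and quasi-modes}\label{subsec:waves}

Let $\omega$ be regular. We call an amplitude \emph{simple} if it has finitely many mode components and its pattern $g$ is smooth and supported away from the $e_j$. Simple amplitudes are dense.

For such amplitudes the terms of $u=U^+\alpha^++U^-\alpha^-$ are orthogonal in the mean over large balls. Indeed, guided waves concentrate in arbitrarily thin cones, and all other cross terms oscillate. So $\tn u^2$ is the sum of the squared $L^2$ norms of all patterns and modes. By \eqref{eq:F}, $|[k,k]|$ is comparable to $\|k\|^2$, uniformly over all modes. Hence
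\begin{equation}\label{eq:iso}
 C^{-1}(\|\alpha^+\|+\|\alpha^-\|)\le\tn{U^+\alpha^++U^-\alpha^-}\le C(\|\alpha^+\|+\|\alpha^-\|).
\end{equation}
This extends $U^\pm$ to $\cG^\pm$. It also shows that amplitudes are unique, and that the waves \eqref{eq:exp} form a closed subspace of $\cB^*/\cB_0^*$.

Suppose that $u,u'\in\cB^*$ have expansions \eqref{eq:exp} and that $Pu,Pu'\in\cB$. Commute $P$ with $(1-r/R)_+$ and let $R\to\infty$. The same orthogonality gives Green's formula
\begin{equation}\label{eq:green}
 \ip{\alpha^+(u'),\alpha^+(u)}-\ip{\alpha^-(u'),\alpha^-(u)}=i\ip{u',Pu}-i\ip{Pu',u},
\end{equation}
which contains \eqref{eq:balance}.

Given an axis $e$ and a small $\delta>0$, fix a smooth cut-off $0\le\chi^\delta\le1$ as follows. It is supported in $\{|y|\le2\delta s,\ r\ge r_\delta\}$. For $r\ge2r_\delta$ it is homogeneous of degree zero, equals one if $|y|\le\delta s$, and obeys $|\nabla\chi^\delta|\le C/(\delta r)$. Put
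\[
 \Gamma^\delta=\{\delta s\le|y|\le2\delta s,\ s\ge1\}.
\]
For $e=e_j$ we write $\chi_j^\delta$ and $\Gamma_j^\delta$. We take $\delta$ so small that the cone $\{|y|\le7\delta s\}$ contains no $e_j$ other than $e$. We take $r_\delta\ge1/\delta$ so large that, in this cone and for $r\ge r_\delta/2$, $W=W_j$ if $e=e_j$, and $W=I$ if $e$ is not a guide direction.

Every simple $\alpha\in\cG^\pm$ has a \emph{quasi-mode}, that is, a $q\in\cB^*$ with $q\simeq U^\pm\alpha$ and $Pq\in\cB$. For $k\in K_j(\beta)$ take $q_k=\chi_j^\delta e^{i\beta s}k$. For a pattern $g$ let $v$ be $r^{-1}e^{\pm i\omega r}g$, cut off near the origin, and take $q=(2\omega^2)^{-1}D(D+\omega)v$. Then $P_0q=-(2\omega^2)^{-1}D(\Delta+\omega^2)v$. In both cases $Pq$ is $O(r^{-3})$ at infinity.

\section{Stationary completeness for the network}\label{sec:main}

\begin{thm}\label{thm:main}
Under Condition \ref{cond} every regular frequency is stationary complete, and all assertions of Theorem \ref{thm:intro} hold.
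\end{thm}

Fix a regular $\omega_0$. In Subsections \ref{subsec:Q} and \ref{subsec:apriori} the frequency $\omega$ varies near $\omega_0$. In Subsections \ref{subsec:free} and \ref{subsec:guided} we take $\omega=\omega_0$ and derive the expansion \eqref{eq:exp}. The proof is completed in Subsection \ref{subsec:end}.

\subsection{A Yafaev function and $Q$-bounds}\label{subsec:Q}

For small $\delta$ put $\gamma=(1+16\delta^2)^{1/2}$. Let $h$ be smooth and convex, with $h(t)=\max(1,t)$ outside a very small neighbourhood of $1$. Define $m=r\,h(\gamma s_j/r)$ near the direction $e_j$, and $m=r$ elsewhere. The function $(r,t)\mapsto rh(t/r)$ is convex and non-decreasing in $r$. So $m$ is smooth and homogeneous of degree one on $\R^3\setminus\{0\}$, its Hessian $m''$ is non-negative, and
\[
 m=\gamma s_j\ \text{ if }|y_j|\le3\delta s_j,\qquad
 m=r\ \text{ outside the cones }\{|y_j|\le5\delta s_j\}.
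\]

Abbreviate $\chi_j=\chi_j^\delta$. Let $\chi_0\ge0$ be smooth, vanish near $0$ and satisfy $\chi_0+\sum\chi_j^2=1$ for large $r$. Let $0\le\vartheta\in C_c^\infty(\R^3\setminus\{0\})$ equal one near the sphere $|\xi|=\omega_0$, with support so close to it that $G_j(\xi\cdot e_j)=\xi\cdot e_j$ on $\supp\vartheta$ for all $j$. For a smooth non-decreasing function $\psi$ define
\begin{gather*}
 a=\chi_0\,\vartheta(\xi)\,\psi(\nabla m\cdot\xi)+\sum_j\chi_j^2\,\psi\bigl(\gamma G_j(\xi\cdot e_j)\bigr),\\
 A=\theta(m)\Op(a),\qquad\theta(m)=\frac m{R+m}.
\end{gather*}
On the support of $a$ the functions $\theta(m)$ and $\theta'(m)$ are symbols comparable to $\tau$ and $\varrho^2$. Near the sphere and for large $r$ we have $a=\psi(\nabla m\cdot\xi)$. The symbol $\nabla_xa$ is free, and by \eqref{eq:FH}
\begin{equation}\label{eq:hess}
 \Pi\,\Sigma(\nabla_xa)\,\Pi=\omega^{-1}\psi'(\nabla m\cdot\xi)\,(\xi\cdot m''\xi)\,\Pi\ge0
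 \quad\text{for }|\xi|=\omega,\ r\text{ large}.
\end{equation}

Consider now a solution of
\begin{equation}\label{eq:z}
 (D-zW)u=f\in\cB,\qquad u\in L^2,\qquad z=\omega+i\nu,\quad|\nu|\le1,
\end{equation}
where $\nu=0$ is allowed. Taking the imaginary part of $\ip{f,u}$ gives
\begin{equation}\label{eq:nu}
 |\nu|\,\|u\|^2\le C\|f\|_\cB\|u\|_{\cB^*}.
\end{equation}
Put
\[
 \cN=\|f\|_\cB^2+\|f\|_\cB\|u\|_{\cB^*}+\|\tau^{1/2}u\|_{-1}^2 .
\]
Then $\Err(u)\le C\cN$.

\begin{lemma}\label{lem:comm}
For $u$ as in \eqref{eq:z} let
\begin{align*}
 I_1(u)&=\Re\ip{u,\theta'(m)\Sigma(\nabla m)\Op(a)u},\\
 I_2(u)&=\Re\ip{u,\theta(m)\Op(\Sigma(\nabla_xa))u}.
\end{align*}
Then
\begin{equation}\label{eq:comm}
 I_1(u)+I_2(u)\le\nu\Re\ip{u,(WA+AW)u}+C\|\tau f\|_\cB\|u\|_{\cB^*}+C\Err(u).
\end{equation}
In particular $I_1(u)+I_2(u)\le C\cN$.
\end{lemma}

\begin{proof}
The left-hand side is $\Re\ip{u,i[D,A]u}$. Since $Pu=f+i\nu Wu$,
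\[
 \ip{u,i[P,A]u}=\nu\ip{u,(WA+AW)u}+i\ip{f,Au}-i\ip{u,Af}.
\]
It remains to bound $[W,A]$. The first term of $a$ is free, so it is separated from the support of $W-I$. The $j$'th term defines an operator that commutes with $W_j$, and it is separated from the support of $W-W_j$. Hence $|\ip{u,[W,A]u}|\le C\|\tau^{1/2}u\|_{-1}^2$.
\end{proof}

To apply such bounds to $u\in\cB^*$ with $Pu\in\cB$, we use $u_L=\phi(r/L)u$, where $\phi\in C_c^\infty(\R)$ equals one near $0$. Note that
\begin{equation}\label{eq:cut}
 \limsup_{L\to\infty}\|Pu_L-Pu\|_\cB\le C\tn u .
\end{equation}

\begin{proposition}[$Q$-bounds]\label{prop:Q}
Let $u\in\cB^*$ and $Pu\in\cB$. Let $d\in S(1)$ be free, and suppose that for some $c>0$ it vanishes where $|\xi|=\omega$ and $|\hat x\times\xi|\le c$. Then $\Op(d)u\in L^2_{-1/2}$.
\end{proposition}

\begin{proof}
Take $R=1$, $\psi(b)=b$, and $\delta$ so small that $m=r$ on $\supp d$ for large $r$. There $\xi\cdot m''\xi=r^{-1}|\hat x\times\xi|^2$. By \eqref{eq:hess}, Lemma \ref{lem:shell} applies to $\theta(m)\Sigma(\nabla_xa)-c'\ip x^{-1}d^*d$ for a small $c'>0$. Moreover $|I_1(u_L)|\le C\|u_L\|_{-1}^2$. So Lemma \ref{lem:comm} and \eqref{eq:cut} bound $\|\Op(d)u_L\|_{-1/2}$ uniformly in $L$.
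\end{proof}

\subsection{A priori bounds}\label{subsec:apriori}

The function $m$ is affine near a guide, so its Hessian does not see waves that cross the guide there. These are controlled by the following lemma.

\begin{lemma}\label{lem:cross}
Let $\zeta\in C_c^\infty((-\omega_0,\omega_0))$ and $u\in\cB^*$. With $C$ independent of $\delta$,
\[
 \|\zeta(p_s)\varrho\chi_j^\delta u\|\le C\bigl(\delta\|\varrho u\|+\|1_{\Gamma_j^\delta}\varrho u\|+\|\varrho Pu\|_1\bigr)+C_\delta\|\tau^{1/2}u\|_{-1}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:T} the left-hand side is at most $C\|\ip yP_j(\varrho\chi_j^\delta u)\|$. Expand the commutator. On $\supp\chi_j^\delta$ we have $\ip y\le C\delta r$ and $|\nabla\varrho|\le C\varrho/r$. Outside a compact set, $\ip y|\nabla\chi_j^\delta|\le C1_{\Gamma_j^\delta}$. On a compact set $\varrho\le C\tau^{1/2}$.
\end{proof}

\begin{proposition}\label{prop:K}
For $\omega$ near $\omega_0$, $u$ as in \eqref{eq:z} and all $R\ge1$,
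\begin{equation}\label{eq:K}
 \|\varrho u\|^2\le C\bigl(\|f\|_\cB^2+\|f\|_\cB\|u\|_{\cB^*}+\|\tau^{1/2}u\|_{-1}^2\bigr).
\end{equation}
\end{proposition}

\begin{proof}
If $|\nu|R\ge1$, this follows from $\varrho^2\le1/R$ and \eqref{eq:nu}. So assume that $|\nu|R\le1$. Since $\ip x\varrho\le\min(R,\ip x)^{1/2}$, we then have $\|\varrho Pu\|_1^2\le C\cN$.

\textbf{I} (one multiplier). Take $\psi(b)=b$ and put $w_j=\chi_j\theta'(m)^{1/2}u$. Then $\|P_jw_j\|^2\le C\Err(u)$. Up to $O(\Err(u))$, the $j$'th term of $a$ contributes to $I_1(u)$ the quantity $\gamma^2\ip{w_j,\Sigma(e_j)G_j(p_s)w_j}$. We estimate it fibrewise, using \eqref{eq:F} separately for $|\beta|\ge\omega_0/4$ and for $\eps\le|\beta|<\omega_0/4$, and using $|G_j|\le\eps$ for $|\beta|\le\eps$. This gives
\[
 \ip{w_j,\Sigma(e_j)G_j(p_s)w_j}\ge c\|1_{\{|p_s|\ge\omega_0/4\}}w_j\|^2-\eps\|w_j\|^2-C_\eps\Err(u),
\]
with $c$ independent of $\eps$.

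The rest of $I_1(u)+I_2(u)$ has a free symbol. Its compression by $\Pi$ at $|\xi|=\omega$ is, for large $r$,
\[
 \omega^{-1}\bigl(\chi_0\,\theta'(m)(\nabla m\cdot\xi)^2+\theta(m)\,\xi\cdot m''\xi\bigr)\ge0 .
\]
Outside the cones $\{|y_j|\le5\delta s_j\}$ this is at least $\omega\theta'(m)$, because $\theta(r)/r\ge\theta'(r)$. Let $X^\delta$ be the complement of the cones $\{|y_j|<6\delta s_j\}$. Lemmas \ref{lem:shell} and \ref{lem:comm} now yield
\begin{equation}\label{eq:M}
 \|1_{X^\delta}\varrho u\|^2+\sum_j\|1_{\{|p_s|\ge\omega_0/4\}}w_j\|^2\le C_\delta\,\eps\|\varrho u\|^2+C_{\delta,\eps}\,\cN .
\end{equation}

\textbf{II} (two apertures). Fix a small $\delta_0$ and let $\delta\le\delta_0/2$. Let $\zeta\in C_c^\infty((-\omega_0/2,\omega_0/2))$ equal one on $[-\omega_0/4,\omega_0/4]$. Decompose
\[
 \varrho u=\Bigl(1-\sum_j\chi_j^\delta\Bigr)\varrho u+\sum_j\bigl(1-\zeta(p_s)\bigr)\varrho\chi_j^\delta u+\sum_j\zeta(p_s)\varrho\chi_j^\delta u .
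\]
The first term and the functions $1_{\Gamma_j^\delta}\varrho u$ are bounded by \eqref{eq:M} with aperture $\delta/6$. Up to a compactly supported term, $\varrho\chi_j^\delta u$ is a bounded symbol times the function $w_j$ of aperture $\delta_0$. So after one commutation the second sum is bounded by \eqref{eq:M} with aperture $\delta_0$. The third sum is bounded by Lemma \ref{lem:cross}. Altogether
\[
 \|\varrho u\|^2\le(C\delta^2+C_\delta\,\eps)\|\varrho u\|^2+C_{\delta,\eps}\,\cN .
\]
Choose first $\delta$, then $\eps$, and then the neighbourhood of $\omega_0$.
\end{proof}

\begin{proposition}\label{prop:LAP}
\begin{enumerate}[a)]
\item If $\omega$ is regular, $u\in\cB_0^*$ and $Pu=0$, then $u\in L^2$.
\item The eigenvalues of $M$ do not accumulate at regular frequencies.
\item For $\omega\in\cE$ the operators $\sR(z)\colon\cB\to\cB^*$ are uniformly bounded for non-real $z$ near $\omega$.
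\end{enumerate}
\end{proposition}

\begin{proof}
a) By \eqref{eq:cut} and \eqref{eq:K},
\begin{equation}\label{eq:hom}
 \frac1R\int_{|x|<R}|u|^2\le C\int\frac{|u|^2}{\ip x(R+\ip x)}\quad\text{for all }R\ge1 .
\end{equation}
For any $u\in\cB^*$ the right-hand side is $O(R^{-3/4})$. So \eqref{eq:hom} implies $u\in L^2_{-1/2}$. Multiplying \eqref{eq:hom} by $R$ and letting $R\to\infty$, we get $\|u\|\le C\|u\|_{-1/2}$.

b) The last bound is locally uniform in $\omega$. An orthonormal sequence of eigenfunctions with eigenvalues tending to $\omega$ would tend to zero in $L^2_\loc$ by Lemma \ref{lem:compact}, hence in $L^2_{-1/2}$. This is a contradiction.

c) Otherwise there are $z_n\to\omega$ and $f_n\to0$ in $\cB$ such that $u_n=\sR(z_n)f_n$ has norm one in $\cB^*$. By Lemma \ref{lem:compact} a subsequence converges in $L^2_\loc$, hence in $L^2_{-1}$, to some $u\in\cB^*$ with $Pu=0$. The supremum over $R$ in \eqref{eq:K} shows that $u\ne0$. The limit of \eqref{eq:K} at fixed $R$ shows that $u$ obeys \eqref{eq:hom}. So $u$ is an eigenfunction, contrary to $\omega\in\cE$.
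\end{proof}

\subsection{The free channel}\label{subsec:free}

In this subsection and the next, $u\in\cB^*$ and $Pu\in\cB$.

Fix an axis $e$ and let $\chi=\chi^\delta$. Let $P_e=P_j$ if $e=e_j$, and $P_e=P_0$ otherwise. Let $Z$ be a Fourier multiplier with symbol in $S(1)$ that commutes with $P_e$. Suppose that on the sphere $|\xi|=\omega$ this symbol is supported in $\{|\eta|\le\delta|\beta|/2\}$. Then
\begin{equation}\label{eq:source}
 P_e(Z\chi u)=h+F,\qquad h\in\cB,\qquad F\in L^2_{1/2},\quad\supp F\subset\Gamma^\delta .
\end{equation}
Indeed, $P_e\chi u=\chi Pu-i\Sigma(\nabla\chi)u$, and $[Z,\Sigma(\nabla\chi)]$ maps $\cB^*$ into $\cB$. So we can take $F=-i1_{\Gamma^\delta}\Sigma(\nabla\chi)Zu$, which is in $L^2_{1/2}$ by Proposition \ref{prop:Q}. The source $F$ just fails to lie in $\cB$. Its support will make up for this.

\begin{lemma}\label{lem:free}
There are $g^\pm\in L^2(\Sp;\C^6)$ with $\Sigma(\hat x)g^\pm=\pm g^\pm$ such that
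\[
 u\simeq r^{-1}e^{i\omega r}g^+(\hat x)+r^{-1}e^{-i\omega r}g^-(\hat x)
\]
in every closed cone that contains none of the $e_j$.
\end{lemma}

\begin{proof}
It suffices to prove this near each $e\notin\{e_1,\dots,e_J\}$. The local patterns are unique, so they fit together, and their total $L^2$ norm is at most $\tn u$.

Put $\kappa(\eta)=(\omega^2-|\eta|^2)^{1/2}$. Let $\zeta,\zeta_1\in C_c^\infty(\{|\eta|<\delta\kappa/2\})$, with $\zeta=1$ where $|\eta|\le\delta\kappa/4$ and $\zeta_1\zeta=\zeta$. The function $w=\zeta(p_y)\chi u$ vanishes for $s\le0$, and $P_0w=h+F$ as in \eqref{eq:source}. By Proposition \ref{prop:Q}, $w\simeq u$ in the cone $\{|y|\le\delta s/8\}$.

Let $\Pi^\pm=\Pi(\eta\pm\kappa e)$, regarded as multipliers in $p_y$. We have $\Pi^\pm P_0=\Pi^\pm\Sigma(e)(p_s\mp\kappa)$. So $v^\pm=\Pi^\pm\Sigma(e)w$ satisfies
\[
 e^{\mp is\kappa}v^\pm(s)=i\int_{-\infty}^s e^{\mp it\kappa}\zeta_1\Pi^\pm\bigl(h(t)+F(t)\bigr)\,dt .
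\]
We claim that this has a limit $\varphi^\pm$ in $L^2_y$ as $s\to\infty$. For $h$ this is clear, since $\cB\subset L^1_sL^2_y$. As for $F$, note that $|\nabla\kappa|\le\delta/2$ on $\supp\zeta_1$. By non-stationary phase, $e^{\mp it\kappa}\zeta_1\Pi^\pm F(t)$ is therefore supported in $\{\delta t/4\le|y|\le3\delta t\}$, up to an error $O(t^{-\infty})\|F(t)\|$. The integrals of the main parts over $2^n\le t\le2^{n+1}$ thus have supports with bounded overlap. Their norms are at most $C2^{n/2}\|F\|_{L^2(2^n\le t\le2^{n+1})}$, and these numbers are square summable. The claim follows.

By \eqref{eq:FH}, $\Pi^\pm\Sigma(e)\Pi^\pm=\pm\kappa\omega^{-1}\Pi^\pm$, and $\Pi^\mp\Sigma(e)\Pi^\pm=0$ by flux orthogonality. So on the sphere the symbol $\zeta_1\bigl(1-\omega\kappa^{-1}(\Pi^+-\Pi^-)\Sigma(e)\bigr)$ annihilates the range of $\Pi$. By the division property in Appendix \ref{app:A} it has the right factor $\Sigma(\xi)-\omega$. Since $P_0w\in L^2$, we conclude that
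\[
 w\simeq\omega\kappa^{-1}(v^+-v^-)\simeq1_{\{s>0\}}\,\omega\kappa^{-1}\bigl(e^{is\kappa}\varphi^+-e^{-is\kappa}\varphi^-\bigr).
\]
If $\hat\varphi^\pm$ is smooth, stationary phase turns the two terms into $r^{-1}e^{\pm i\omega r}g^\pm(\hat x)+O(r^{-2})$. The stationary points are $\xi=\pm\omega\hat x$, which gives the stated polarization. Both sides depend boundedly on $\varphi^\pm\in L^2$ in the norm of $\cB^*$, so the general case follows by approximation.
\end{proof}

\subsection{Guided channels and the light line}\label{subsec:guided}

Fix $j$ and a small $\delta$, and put $\chi=\chi_j^\delta$. The next lemma identifies the part of $u$ with wavenumber close to $\beta_0$. For $\beta_0=\pm\omega$ it excludes, in particular, beams that follow the guide at the speed of light and widen more slowly than a spherical wave.

\begin{lemma}\label{lem:borel}
Let $\beta_0$ be a wavenumber of the $j$'th guide, or $\pm\omega$. Let $\zeta\in C_c^\infty(\R)$ be real, even and equal to one near $0$, and put $Z_\eps=\zeta((p_s-\beta_0)/\eps)$. There is $k\in K_j(\beta_0)$ such that
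\[
 \liminf_{\eps\to0}\tn{Z_\eps\chi(u-q_k)}=0 .
\]
\end{lemma}

\begin{proof}
Let $\zeta_1\in C_c^\infty(\R)$ equal one near $\beta_0$. Take its support so small that \eqref{eq:Floc} holds on it, and that $|\eta|\le\delta|\beta|/8$ whenever $|\xi|=\omega$ and $\beta\in\supp\zeta_1$. Put $w=\zeta_1(p_s)\chi u$. Then $Z_\eps w=Z_\eps\chi u$ for small $\eps$, and $P_jw=h+F$ as in \eqref{eq:source}. By Proposition \ref{prop:Q},
\[
 1_{\Gamma'}w\in L^2_{-1/2},\qquad\Gamma'=\{\delta s/2\le|y|\le4\delta s\}.
\]
Since $\chi u$ is supported in a cone, $w$ has finite axial norm
\[
 \|w\|_*^2=\sup_{L\ge1}\frac1L\int_{|s|<L}\|w(s)\|_{L^2_y}^2\,ds .
\]
This norm dominates that of $\cB^*$.

\textbf{I} (uniform bounds). We show that
\begin{equation}\label{eq:unif}
 \|Z_\eps^2w\|_*+\|1_{\Gamma^\delta}Z_\eps^2w\|_{-1/2}\le C\quad\text{for }\eps\le1 .
\end{equation}
The operator $Z_\eps^2$ is a convolution in $s$. It is uniformly bounded on $L^2_s$, and its kernel is at most $C\eps\ip{\eps(s-s')}^{-2}$. By the Cauchy--Schwarz inequality, the points $s'$ with $|s-s'|\ge|s'|/2$ contribute to $(Z_\eps^2w)(y,s)$ at most $CN(y)^{1/2}$, where
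\[
 N(y)=\int\eps\ip{\eps s'}^{-2}|w(y,s')|^2\,ds',\qquad\int N\,dy\le C\|w\|_*^2 .
\]
For the first norm in \eqref{eq:unif} and given $L$, split $w$ at $|s'|=2L$. Use $L^2$ boundedness for the inner part and the bound by $N$ for the outer part.

For the second norm split $w=1_{\Gamma'}w+(1-1_{\Gamma'})w$. On $\Gamma^\delta$ the weight $\ip x$ is comparable to $\ip y$, and so it is on $\Gamma'$. As $\ip y$ commutes with $Z_\eps$, the first part contributes at most $C\|1_{\Gamma'}w\|_{-1/2}$. The bound by $N$ applies to the second part, and the integral of $\ip x^{-1}$ in $s$ across $\Gamma^\delta$ is bounded uniformly in $y$. This proves \eqref{eq:unif}.

\textbf{II} (the weak limit is a mode). Along some sequence $\eps\to0$, $Z_\eps^2w$ converges weakly in $L^2_\loc(\R_s;L^2_y)$. The argument of Step I also gives $\|(p_s-\beta_0)Z_\eps^2w\|_*=O(\eps)$. So the limit has the form $\frac12e^{i\beta_0s}k(y)$ with $k\in L^2$. Moreover $P_jZ_\eps^2w=Z_\eps^2(h+F)\to0$ in $L^2$. Hence $k\in K_j(\beta_0)$.

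The function $\chi q_k-1_{\{s>0\}}e^{i\beta_0s}k$ tends to zero in $L^2_y$ as $|s|\to\infty$. Since $\zeta$ is even, $Z_\eps^2\chi q_k$ also converges weakly to $\frac12e^{i\beta_0s}k$. Replacing $u$ by $u-q_k$, we may therefore assume that the weak limit is zero. By \eqref{eq:unif} the convergence holds weak-$*$ in $\cB^*$ and weakly in $L^2_{-1/2}(\Gamma^\delta)$. Consequently, along the sequence,
\begin{equation}\label{eq:pair}
 \ip{h+F,Z_\eps^2w}\to0 .
\end{equation}

\textbf{III} (flux). Fix $\eps$ and write $w_\eps=Z_\eps w$. Choose $\phi\in C_c^\infty(\R)$ equal to one near $0$ with $\phi'=\sigma_-^2-\sigma_+^2$. Here $\sigma_\pm$ are smooth and supported in $\pm(0,\infty)$, and $\sigma_+>0$ on $[1,2]$. Commuting $P_j$ with $\phi_L=\phi(s/L)$ gives
\[
 \ip{w_\eps,\phi_L'\Sigma(e_j)w_\eps}=-2\Im\ip{Z_\eps(h+F),\phi_Lw_\eps}.
\]
Since $\|[Z_\eps,\phi_L]w_\eps\|=O(L^{-1/2})$, the right-hand side tends to $-2\Im\ip{h+F,Z_\eps^2w}$ as $L\to\infty$. On the left the term with $\sigma_-$ tends to zero, because $\chi u$ vanishes for $s<0$.

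The other term is $-\ip{v_L,\Sigma(e_j)v_L}$, where $v_L=L^{-1/2}\sigma_+(s/L)w_\eps$. In $L^2$ we have $P_jv_L\to0$ and $(1-\zeta_1(p_s))v_L\to0$. So \eqref{eq:Floc}, applied to $\zeta_1(p_s)v_L$, yields
\[
 \tn{w_\eps}^2\le C\limsup_{L\to\infty}\|v_L\|^2\le C\,|\ip{h+F,Z_\eps^2w}| ,
\]
with $C$ independent of $\eps$. The lemma follows from \eqref{eq:pair}.
\end{proof}

\begin{lemma}\label{lem:thin}
For each $\eps>0$ there is a finite sum $q$ of quasi-modes $q_k$ of the $j$'th guide such that
\[
 \limsup_{\delta'\to0}\tn{\chi_j^{\delta'}(u-q)}\le\eps .
\]
\end{lemma}

\begin{proof}
Commutation with $\varrho$ shows that $\tn{\zeta(p_s)v}\le C\sup|\zeta|\,\tn v$ for $\zeta\in C_c^\infty(\R)$, with an absolute constant $C$.

Apply Lemma \ref{lem:borel} at $\beta_1=\omega$ and $\beta_2=-\omega$. We obtain modes $k_1,k_2$ and disjoint open intervals $I_n\ni\beta_n$, whose end points are not wavenumbers, such that
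\[
 \tn{\zeta_n(p_s)\chi(u-q_{k_n})}\le\eps/4\quad\text{whenever }\zeta_n\in C_c^\infty(I_n),\ 0\le\zeta_n\le1 .
\]
Only finitely many wavenumbers $\beta_3,\dots,\beta_N$ lie outside $I_1\cup I_2$. Do the same at these, with the bound $\eps/(2N)$, keeping all the intervals disjoint. Take $\zeta_n=1$ near $\beta_n$ and near all wavenumbers in $I_n$. Put $q=\sum q_{k_n}$ and $u'=u-q$. For $l\ne n$ we have $\zeta_n(p_s)\chi q_{k_l}\simeq0$. Hence
\[
 \sum_n\tn{\zeta_n(p_s)\chi u'}\le\eps .
\]

Write $1-\sum\zeta_n=\zeta_0+\zeta_\infty$, where $\zeta_0\in C_c^\infty((-\omega,\omega))$ and $P_j(\beta)^{-1}$ is uniformly bounded on $\supp\zeta_\infty$. The functions $P_j(\phi(s/L)\chi u')$ are bounded in $L^2$ as $L\to\infty$. Therefore $\zeta_\infty(p_s)\chi u'\in L^2$.

Finally let $R\to\infty$ in Lemma \ref{lem:cross}, noting that $\|\varrho Pu'\|_1\to0$. For small $\delta'$ we get
\[
 \tn{\chi_j^{\delta'}\zeta_0(p_s)\chi u'}=\tn{\zeta_0(p_s)\chi_j^{\delta'}u'}\le C\delta'\tn{u'}+C\tn{1_{\Gamma_j^{\delta'}}u'}.
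\]
By Lemma \ref{lem:free} the last term is bounded by the $L^2$ norms of $g^\pm$ over $\{\hat x\mid x\in\Gamma_j^{\delta'}\}$. These tend to zero with $\delta'$.
\end{proof}

\subsection{Completing the proof of Theorem \ref{thm:main}}\label{subsec:end}

The set $\cE$ is open, because $\cT$ is closed and Proposition \ref{prop:LAP} b) holds. Its complement is countable by Appendix \ref{app:B} and the separability of $L^2$.

\textbf{I} (completeness). Subtract from $u$ the spherical waves of Lemma \ref{lem:free} and, for each $j$, the sum $q$ of Lemma \ref{lem:thin}. The difference is in $\cB_0^*$ outside arbitrarily thin cones around the guides. The seminorm of the spherical waves inside these cones tends to zero with the aperture. So the difference has seminorm at most $J\eps$. The waves \eqref{eq:exp} form a closed subspace of $\cB^*/\cB_0^*$, and hence $u$ is one of them. Thus every regular frequency is stationary complete. With \eqref{eq:iso} and \eqref{eq:green} this proves assertion 1) of Theorem \ref{thm:intro}.

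\textbf{II} (uniqueness). Let $\omega\in\cE$, $u\in\cB^*$ and $Pu=0$. If one of $\alpha^\pm(u)$ vanishes, so does the other, by \eqref{eq:balance}. Then $u\in\cB_0^*$, and $u=0$ by Proposition \ref{prop:LAP} a).

\textbf{III} (limiting absorption). Let $f\in\cB$ and $z_n\to\omega\in\cE$ with $\nu_n=\Im z_n>0$. By Proposition \ref{prop:LAP} c) and Lemma \ref{lem:compact}, a subsequence of $u_n=\sR(z_n)f$ converges in $L^2_{-1}$ to some $u\in\cB^*$ with $Pu=f$. By Step II it suffices to show that $\alpha^-(u)=0$.

Use Lemma \ref{lem:comm} with $\psi(b)=-e^{1/b}$ for $b<0$ and $\psi(b)=0$ for $b\ge0$. Then $a\le0$. The commutator $[W^{1/2},A]$ is bounded in the same way as $[W,A]$. So G\aa rding's inequality, applied to $W^{1/2}u_n$, and \eqref{eq:nu} give
\[
 \nu_n\Re\ip{u_n,(WA+AW)u_n}\le C\nu_n\|u_n\|_{-1/2}^2\le C\nu_n\|u_n\|\,\|u_n\|_{-1}\to0 .
\]
By \eqref{eq:hess} and Lemma \ref{lem:shell}, $I_2(u_n)\ge-C\Err(u_n)$. Also $\Err(u_n)\to\Err(u)$ by \eqref{eq:nu}, and for fixed $R$ the form $I_1$ is continuous on $L^2_{-1}$. Hence
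\begin{equation}\label{eq:out}
 I_1(u)\le C\bigl(\|\tau f\|_\cB+\Err(u)\bigr),
\end{equation}
and the right-hand side tends to zero as $R\to\infty$.

We compute the limit of $I_1(u)$ from \eqref{eq:exp}. By continuity in $\tn\cdot$ it is enough to do so for simple amplitudes. Modulo $\cB_0^*$, the operator $\Op(a)$ multiplies a spherical wave by $\psi(\pm\omega m(\hat x))$ and a guided wave by $\psi(\gamma G_j(\beta))$. Both factors vanish for outgoing waves. Using \eqref{eq:FH} and $\int_0^\infty\theta'=1$, we obtain
\[
 \lim_{R\to\infty}I_1(u)=\int_{\Sp}|\psi(-\omega m)|\,|g^-|^2+\sum_{\text{incoming}}|\psi(\gamma G_j(\beta))|\,|[k_{j\beta},k_{j\beta}]| .
\]
All the weights are strictly positive, so \eqref{eq:out} forces $\alpha^-(u)=0$. For $\Im z<0$ use $-\psi(-b)$ in place of $\psi(b)$. This proves assertion 3).

\textbf{IV} (existence). By Step III we may take $f=0$ in assertion 2). Let $\alpha\in\cG^-$ be simple, with quasi-mode $q$. Then $u=q-\sR(\omega+i0)Pq$ satisfies $Pu=0$ and $\alpha^-(u)=\alpha$. For $f'\in\cB$ put $u'=\sR(\omega-i0)f'$. By \eqref{eq:green} and \eqref{eq:iso},
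\[
 |\ip{f',u}|=|\ip{\alpha^-(u'),\alpha}|\le C\|f'\|_\cB\|\alpha\| .
\]
So $\|u\|_{\cB^*}\le C\|\alpha\|$, and the construction extends by continuity to all of $\cG^-$. The case of $\cG^+$ is symmetric. \qed

\appendix

\section{Compactness and on-shell positivity}\label{app:A}

\begin{proof}[Proof of Lemma \ref{lem:compact}]
Let $\chi\in C_c^\infty$ be real, put $w_n=\chi u_n$, and let $w_n'$ be the component of $w_n$ orthogonal to $\ker D$. The functions $Dw_n$ are bounded in $L^2$ and supported in $\supp\chi$, and $\|\nabla w_n'\|=\|Dw_n\|$. So $w_n'\to0$ in $L^2_\loc$, and $\ip{w_n,Dw_n}=\ip{w_n',Dw_n}\to0$. On the other hand $[D,\chi]$ is an anti-Hermitian matrix function. Therefore
\[
 \ip{w_n,Dw_n}=\Re\ip{\chi^2u_n,Du_n}=\omega\ip{w_n,Ww_n}+o(1),
\]
and $w_n\to0$.
\end{proof}

Let $\vartheta\ge0$ be a cut-off to a neighbourhood of the sphere $|\xi|=\omega$, as in Subsection \ref{subsec:Q}. The following \emph{division property} holds. If $B\in S(\ell)$ and $B\Pi=0$ on the sphere, then $B=B_1(\Sigma(\xi)-\omega)$ with $B_1\in S(\ell)$. Indeed, $(\Sigma(\xi)-\omega)^{-1}-(|\xi|-\omega)^{-1}\vartheta\Pi$ is smooth with bounded derivatives, and $(|\xi|-\omega)^{-1}B\vartheta\Pi\in S(\ell)$ by Taylor's formula.

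\begin{proof}[Proof of Lemma \ref{lem:shell}]
Symbols in $S(\tau\ip x^{-2})$ contribute $O(\Err(u))$. We may thus assume that the positivity holds for all $x$. The symbol $\tilde c=\vartheta(\xi)\,(\Pi c\,\Pi)(x,\omega\xi/|\xi|)$ is non-negative, and G\aa rding's inequality gives the desired bound for it. Put $c'=c-\tilde c$, $\Pi_1=\vartheta\Pi$ and
\[
 B=\tfrac12(1+\Pi_1)c'(1-\Pi_1)+\tfrac12\Pi_1c'\Pi_1 .
\]
Then $c'=B+B^*$, and $B\Pi=0$ on the sphere. So $\Op(B)=\Op(B_1)P_0$ with a free $B_1\in S(\tau\ip x^{-1})$. Now $P_0=P+\omega(W-I)$, and $\Op(B_1)(W-I)$ gains every power of $\ip x^{-1}$. Hence
\[
 |\ip{u,\Op(B)u}|\le C\|\tau^{1/2}u\|_{-1}\|\tau^{1/2}Pu\|+C\|\tau^{1/2}u\|_{-1}^2\le C\Err(u).\qedhere
\]
\end{proof}

\section{Countability of the thresholds}\label{app:B}

Fix $j$ and consider first modes with $|\beta|>\omega$. The operators
\[
 M_j(\beta)=W_j^{-1}\bigl(\Sigma(p_y)+\beta\Sigma(e_j)\bigr)
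\]
form an analytic family, self-adjoint for the inner product $\ip{\cdot,W_j\cdot}$. Lemma \ref{lem:weyl} holds at any positive frequency, so the spectrum of $M_j(\beta)$ in $(0,|\beta|)$ is discrete. By analytic perturbation theory \cite[Chapter VII]{Ka}, the region $\{0<\omega<|\beta|\}$ is covered by countably many rectangles, in each of which the eigenvalues form finitely many analytic branches.

The slopes of the branches through $(\beta,\omega)$ are the eigenvalues of the flux form on $K_j(\beta)$ relative to $\ip{\cdot,W_j\cdot}$. If this form is not definite, then $\omega$ is a critical value of a branch, or the common value of two non-identical branches at a crossing. There are only countably many such values.

It remains to consider the light line, say $\beta=\omega$. If $\omega$ fails to be regular there, there is a mode $k_\omega$ of norm one with $[k_\omega,k_\omega]\le0$. Put $T=W_j-\Sigma(e_j)$. Then $\Sigma(p_y)k_\omega=\omega Tk_\omega$, so $\ip{k_\omega,Tk_{\omega'}}=0$ for two such frequencies $\omega\ne\omega'$. On the other hand $\ip{k_\omega,Tk_\omega}\ge c$, where $c>0$ is a lower bound of $W_j$. Hence $\|k_\omega-k_{\omega'}\|\ge c/\|T\|$, and by separability these frequencies form a countable set. For $\beta=-\omega$ use $T=W_j+\Sigma(e_j)$. \qed

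\end{document}
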